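\documentclass[onecolumn, aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{eqnarray}}
\newcommand{\ee}{\end{eqnarray}}
\DeclareMathOperator{\Pf}{Pf}

\begin{document}

\title{When does the conformal anomaly give a vacuum energy linear in the Hubble rate?}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that the conformal anomaly of a four-dimensional gauge theory can produce a de Sitter vacuum energy linear in the Hubble rate $H$, and we determine what this requires. Thomas, Urban and Zhitnitsky looked for such a term using static auxiliary fields, and found a remainder of order $H^4$. We prove that arbitrary auxiliary fields give the same mean energy density whenever the remainder is bounded. For an interacting unitary theory with a flat space limit, we prove that a linear term must be positive, and that it requires trace correlations decaying no faster than the inverse fifth power of the distance. Exponential clustering therefore excludes it, whatever the topological sectors do. We then construct a classically conformal $Sp(4)$ gauge theory in which $\rho=3\gamma\Lambda^3H$, where $\Lambda$ is the dynamical scale and $\gamma$ is a known combination of couplings. The corrections are parametrically small, and the linear law extends to the radiation and matter eras.
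\end{abstract}

\maketitle

\section{Introduction}

The accelerated expansion of the Universe points to a vacuum energy density of order $(10^{-3}\,\mathrm{eV})^4$, far below any scale of particle physics. If gravity is treated as an effective theory, the vacuum energy may be normalised to zero in Minkowski space. What remains in an expanding Universe is then a calculable function of the Hubble rate $H$, and its size depends on the power of $H$ with which it starts. Free conformal fields give $H^4$, and local terms induced by massive fields give even powers of $H$~\cite{SS}. It has long been suggested~\cite{Bj,Sch,KV} that a strongly interacting theory with dynamical scale $\Lambda$ could give instead
\be\label{goal}
\langle T^\mu_\mu\rangle\sim H\Lambda^3 .
\ee
For $\Lambda$ near the QCD scale this has the observed magnitude.

Thomas, Urban and Zhitnitsky~\cite{TUZ} asked under what conditions the conformal anomaly leads to (\ref{goal}). They used the auxiliary field form of the anomaly action~\cite{MV} in the static patch of de Sitter space, and subtracted the stress tensors on the two sides of a transition that changes the anomaly coefficient $b'$. For static and spherically symmetric fields, cancellation of the horizon divergences left
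\be\label{tuz}
\Delta T^\mu_{\ \nu}=6H^4\Delta b'\,\delta^\mu_\nu .
\ee
They proposed three ways forward: more general solutions, other metrics, and interactions.

Since then, linearised time-dependent auxiliary fields have been analysed~\cite{AMM}. The law (\ref{goal}) has been argued for using the Veneziano ghost~\cite{UZ,Ohta} and holonomies on $\mathbb H^3\times S^1$~\cite{Zh}, and it is now being compared with cosmological data~\cite{VWZ,Lee}. Its validity in de Sitter space is, however, an explicit assumption of that programme~\cite{VWZ}. Scalar potentials can be reconstructed to imitate it~\cite{SB}, but we know of no controlled derivation in a four-dimensional gauge theory.

The main goal of this paper is to supply one. In section~\ref{results} we give a renormalisable gauge theory with no mass parameter, so that its whole trace is anomalous, and we obtain in its de Sitter invariant vacuum
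\be\label{main}
\langle T^\mu_{\ \nu}\rangle=3\gamma\,\Lambda^3H\,\delta^\mu_\nu\,\Big[1+O\big(h^2\ln(\Lambda/H)\big)\Big],\qquad \gamma=\sqrt{h^3/\lambda}\, .
\ee
Here $h$ and $\lambda$ are small Yukawa couplings, and $\gamma$ is of order one. Sections~\ref{anomaly} and~\ref{inter} explain why a theory of this kind is needed: neither general auxiliary fields nor a sector with short range correlations can give (\ref{goal}).

The construction uses known ingredients. Inverse power potentials and their scaling solutions are due to Ratra and Peebles~\cite{RP}, and were studied with curvature couplings in~\cite{Uzan}. Their origin in supersymmetric QCD was pointed out in~\cite{Bin,MPR}. The potentials of~\cite{Bin,MPR} fall as $\chi^{-n}$ with $n=2(N_c+N_f)/(N_c-N_f)$. Balanced against a conformal mass term $H^2\chi^2$, they give $\rho\propto H^{1+N_f/N_c}$, which is never linear. We reach the linear law by modifying the supersymmetry breaking model of Izawa, Yanagida, Intriligator and Thomas~\cite{IYIT}.

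\section{The conformal anomaly}\label{anomaly}

\subsection{What is being computed?}

We use the signature $(+,-,-,-)$, so that a de Sitter invariant state has $\langle T^\mu_{\ \nu}\rangle=\rho\,\delta^\mu_\nu$, and we write $\Theta=T^\mu_\mu$. In a classically conformal theory $\Theta$ has two parts. One is an operator proportional to the beta functions. The other is geometrical, and in the conventions of~\cite{TUZ} it reads
\be\label{geom}
bF+b'\Big(E-\tfrac23\Box R\Big),
\ee
where $F$ is the square of the Weyl tensor and $E$ is the Euler density. In de Sitter space (\ref{geom}) equals $24b'H^4$.

For an interacting theory we take the Bunch--Davies state, defined by the functional integral $Z$ on the four-sphere of radius $1/H$. The effective action $\Gamma=-\ln Z$ responds to a Weyl variation $\delta g_{\mu\nu}=2\delta\sigma\, g_{\mu\nu}$ as
\be
\delta\Gamma=\int dV\,\langle\Theta\rangle\,\delta\sigma .
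\ee
Let $U(H)$ be $\Gamma$ divided by the volume $8\pi^2/3H^4$. A constant $\delta\sigma$ gives
\be\label{rhoU}
\langle\Theta\rangle=4\rho=4U-H\frac{dU}{dH}\, .
\ee

\subsection{The auxiliary fields without symmetry assumptions}

The stress tensor of the auxiliary fields is conserved, and has the trace (\ref{geom}), on every solution of their equations of motion~\cite{MV}. These two properties suffice to extend (\ref{tuz}). Take any two solutions, with arbitrary dependence on time and angles, which are regular inside the static patch
\be
ds^2=f\,dt^2-f^{-1}dr^2-r^2d\Omega^2,\qquad f=1-H^2r^2 .
\ee
The difference of their stress tensors is
\be
\Delta T^{\mu\nu}=6H^4\Delta b'\,g^{\mu\nu}+\tau^{\mu\nu},
\ee
with $\tau^{\mu\nu}$ conserved and traceless. We say that the horizon divergences cancel if the components of $\tau$ in the static orthonormal frame are bounded on every finite interval of $t$.

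The argument is a version of von Laue's theorem. The functions $X_\pm=H^{-1}\sqrt f\,e^{\pm Ht}$ are linear in the embedding coordinates of the de Sitter hyperboloid, so $\nabla_\mu\nabla_\nu X_\pm$ is proportional to $g_{\mu\nu}$. The currents $\tau^{\mu\nu}\partial_\nu X_\pm$ are therefore conserved. In the orthonormal frame,
\be
\partial_{\hat t}X_\pm=\pm e^{\pm Ht},\qquad \partial_{\hat r}X_\pm=-Hr\,e^{\pm Ht}.
\ee
The flux per unit $t$ through a sphere of radius $r$ is a bounded quantity times $\sqrt f$, and it vanishes at the horizon. Hence the charges
\be
C_\pm=e^{\pm Ht}\int\big(\pm\tau^{\hat t\hat t}-Hr\,\tau^{\hat t\hat r}\big)\,\frac{r^2dr\,d\Omega}{\sqrt f}
\ee
are constant. The proper volume of a slice is $\pi^2/H^3$, so the mean energy density on it is
\be\label{mean}
\overline{\Delta\rho}\,(t)=6H^4\Delta b'+\frac{H^3}{2\pi^2}\Big(C_+e^{-Ht}-C_-e^{Ht}\Big).
\ee

If the remainder stays bounded for all $t$, then $C_\pm=0$ and the mean is exactly $6H^4\Delta b'$. If it stays bounded only towards the future, then $C_-=0$ and the same value is approached exponentially. No choice of boundary conditions for the auxiliary fields leaves a constant mean density of order $H\Lambda^3$.

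\section{Dealing with the interactions}\label{inter}

\subsection{What a linear term requires}

We turn to the operator part of the trace. Define the distribution $G$ on the sphere by
\be\label{Gdef}
\delta\langle\Theta(x)\rangle=-\int dV_y\,G(x,y)\,\delta\sigma(y).
\ee
At separated points $G$ is the connected correlator of $\Theta$ in the full theory, summed over topological sectors. It depends only on the chordal distance $\ell\le 2/H$. We make three assumptions.

\begin{itemize}
\item[(a)] {\it Covariance.} $\Gamma$ is invariant under diffeomorphisms, and twice differentiable under smooth Weyl variations.
\item[(b)] {\it Unitarity.} The theory on the sphere is reflection positive.
\item[(c)] {\it A flat limit at short distance.} For some fixed length $\ell_0$, the integral $\int_{\ell<\ell_0}dV\,\ell^2G$, with all contact terms included, stays bounded as $H\to0$.
\end{itemize}

Any two points of the sphere are exchanged by a reflection, so (b) implies $G(\ell)\ge0$ for $\ell>0$.

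In stereographic coordinates, with $s=H^2$, the metric and the chordal distance from the origin are
\be
g_s=\frac{dx^2}{(1+sx^2/4)^2},\qquad \ell^2=\frac{x^2}{1+sx^2/4}\, .
\ee
It follows that $g_{s+\delta s}=(1+\ell^2\delta s/4)^{-2}g_s$. A change of radius is thus the smooth Weyl variation $\delta\sigma=-\ell^2\delta s/4$. Inserting it in (\ref{Gdef}) at the origin, where $\langle\Theta\rangle=4\rho$, we find
\be\label{sum}
\frac{d\rho}{dH}=\frac H8\int dV\,\ell^2\,G(\ell),\qquad dV=2\pi^2\ell^3\Big(1-\tfrac14H^2\ell^2\Big)d\ell .
\ee
This is the Adler--Zee formula~\cite{AZ} at finite radius. It is a position space form of the sphere Ward identities of~\cite{OS,BCS}, and positivity was applied to them in~\cite{BCS} to study entanglement entropy. We use it here to control the terms that are not analytic in the curvature.

By (c) there is a constant $B$ such that, for small $H$,
\be\label{crit}
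\left|\frac{d\rho}{dH}-\frac H8\int_{\ell>\ell_0}dV\,\ell^2G\right|\le BH .
\ee
The slope $d\rho/dH$ therefore tends to a constant $c$ if and only if $H\int_{\ell>\ell_0}dV\ell^2G\to 8c$. Three consequences follow.

\vspace{0.2cm}\noindent{\it\underline{The sign.}}
Since $G\ge0$, we have $d\rho/dH\ge-BH$. A negative linear term is impossible, with or without a mass gap.

\vspace{0.2cm}\noindent{\it\underline{The range.}}
Suppose that $G\le k\,\ell^{-p}$ for $\ell>\ell_0$, with $k$ independent of $H$. The integral in (\ref{crit}) is at most $2\pi^2k\int_{\ell_0}^{2/H}\ell^{5-p}d\ell$. Integrating over $H$ gives
\be\label{powers}
\rho(H)-\rho(0)=\begin{cases}O(H^{p-4}), & 4<p<6,\\ O(H^2|\ln H\ell_0|), & p=6,\\ O(H^2), & p>6.\end{cases}
\ee
Any $p>5$ excludes a linear term.

\vspace{0.2cm}\noindent{\it\underline{The strength.}}
For $p=5$, the integral $\int dV\,\ell^{-3}=8\pi^2/3H$ gives $c\le\pi^2k/3$. A term $H\Lambda^3$ thus needs correlations at least of order $\Lambda^3/\ell^5$.

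\subsection{Decoupling of gapped sectors}

The proposal of~\cite{VWZ} accepts that local correlations in QCD decay exponentially, and attributes the linear term to topological sectors with no propagating mode. Those sectors are already contained in $G$. A contact term proportional to $\delta(x,y)$, such as the one associated with the Veneziano ghost, drops out of (\ref{sum}) because of the factor $\ell^2$. Contact terms with derivatives and bounded coefficients only change $B$. If the trace correlator of QCD decays exponentially on large spheres, uniformly in their radius, (\ref{powers}) therefore gives
\be
\rho_{\rm QCD}(H)-\rho_{\rm QCD}(0)=O(H^2).
\ee
This does not contradict a calculation on $\mathbb H^3\times S^1$, but it prevents the extrapolation to de Sitter space.

There is a real time counterpart which assumes only a gap in flat space. Take a comoving lattice regularisation which is a quantum spin system, with finitely many states per site. In a spatially flat Friedmann--Robertson--Walker (FRW) metric, let its Hamiltonian $\mathsf H(a)$ be a sum of uniformly bounded terms of finite range, uniformly smooth in the scale factor. At fixed $a$ this is a flat space Hamiltonian. Assume that it has a unique ground state $\Omega(a)$, with a gap uniform in $a$ and in the volume. Let $a=\hat a(\eta t)$, where $\hat a$ is smooth on $[0,1]$ and constant near $0$, and start in the ground state. Then $H$ is of order $\eta$.

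Under these hypotheses Bachmann, De Roeck and Fraas~\cite{BDF} construct, for each $n$, an operator $\Sigma=\eta A_1+\dots+\eta^nA_n$, where each $A_j$ is a Hermitian sum of quasi-local terms. The state $e^{i\Sigma}\Omega$ reproduces local expectation values in the evolved state up to $O(\eta^{n-3})$, uniformly in the volume. Take $n=5$, and expand $\langle\Omega|e^{-i\Sigma}\mathsf He^{i\Sigma}|\Omega\rangle$ in $\Sigma$. The first order term $i\langle\Omega|[\mathsf H,\Sigma]|\Omega\rangle$ vanishes, because $\Omega$ is an eigenstate. The remainder is at most $\frac12\|[[\mathsf H,\Sigma],\Sigma]\|$, which is $O(\eta^2)$ per site. The energy density again has no correction of first order in the expansion rate. The constants in this estimate may depend on the lattice spacing and on $\hat a$.

\section{Method, and results}\label{results}

Equation (\ref{crit}) calls for a scalar fluctuation of very long range which couples to the trace. We obtain one by letting a mass threshold of a gauge theory move along a nearly flat direction.

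\subsection{The gauge theory}

Consider the $\mathcal N=1$ supersymmetric theory with gauge group $Sp(4)$, of rank two, and six chiral fields $Q_I$ in the four-dimensional representation. Its mesons $M_{IJ}=-M_{JI}$ are the symplectic products of $Q_I$ and $Q_J$. Add fifteen singlets $Y^{IJ}$ and one further singlet $S$, with superpotential
\be\label{W}
W=h\sum_{I<J}Y^{IJ}M_{IJ}-\lambda\,Y^{56}S^2 .
\ee
Without the last term this is the $Sp(4)$ version of the model of~\cite{IYIT}. The kinetic terms are canonical at a scale $\mu_0$, a fixed multiple of $\Lambda$ at which the gauge coupling is perturbative.

We place the theory on a fixed background, with all scalars conformally coupled. The classical action is then Weyl invariant. We take $h$, $\lambda$ and $\Lambda$ positive, keep $\gamma^2=h^3/\lambda$ of order one, and work in the range
\be\label{range}
H\ll h^4\Lambda,\qquad \varepsilon\equiv h^2\ln(\Lambda/H)\ll1 .
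\ee
For small $h$ this range is exponentially wide.

We use two established results.

\begin{itemize}
\item[(i)] At $h=0$ the vacua of the gauge sector form the smooth manifold
\be\label{Pf}
\Pf M=\Lambda^6 ,
\ee
and its only massless fields are the meson multiplets tangent to it~\cite{Sei,IP}. The constraint also holds when the quarks are given masses. We use (\ref{Pf}) to fix the normalisation of $\Lambda$.
\item[(ii)] At small $h$ the K\"ahler metric of the elementary singlets is canonical, up to corrections of order $h^2$ times a logarithm. The strong dynamics enters it only at that order~\cite{AHM,CLP}.
\end{itemize}

The unknown K\"ahler metric of the mesons will not be needed.

\subsection{The potential in flat space}

By (ii), up to relative corrections $O(\varepsilon)$, the scalar potential is
\be
h^2\sum_{\substack{I<J\\ (IJ)\ne(56)}}|M_{IJ}|^2+|hM_{56}-\lambda S^2|^2 ,
\ee
plus the $F$-terms of $S$ and of the mesons. The latter are non-negative and vanish at $Y=0$. Minimising at fixed $S$ therefore gives
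\be
V(S)=h^2d^2 .
\ee
Here $d$ is the distance from the manifold (\ref{Pf}) to the antisymmetric matrix $M^{(0)}$ whose only independent nonzero entry is $M^{(0)}_{56}=\lambda S^2/h$. The norm is $\|N\|^2=\sum_{I<J}|N_{IJ}|^2$. We write
\be
v^2=|M^{(0)}_{56}|=h^2|S|^2/\gamma^2 .
\ee

For an upper bound on $d$, take $M_{56}=M^{(0)}_{56}$ and $M_{12}=M_{34}=\Lambda^3/\sqrt{M_{56}}$, with the other independent entries zero. This satisfies (\ref{Pf}), so $d^2\le2\Lambda^6/v^2$.

For a lower bound, let $M=M^{(0)}+N$ be a closest point. The Pfaffian is linear in each entry, so
\be
\Lambda^6=M^{(0)}_{56}\,\big(N_{12}N_{34}-N_{13}N_{24}+N_{14}N_{23}\big)+\Pf N .
\ee
The bracket has modulus at most $d^2/2$. If $n_1,n_2,n_3$ are the moduli of the entries in the block diagonal normal form of $N$, then $|\Pf N|=n_1n_2n_3$ and $d^2=n_1^2+n_2^2+n_3^2$. The inequality of the arithmetic and geometric means gives
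\be\label{lower}
\Lambda^6\le\tfrac12v^2d^2+(d^2/3)^{3/2}.
\ee
Using the upper bound in the last term, we obtain for every $S\neq0$
\be
\frac{2\Lambda^6}{v^2}\left[1-\Big(\frac{2\Lambda^2}{3v^2}\Big)^{3/2}\right]\le d^2\le\frac{2\Lambda^6}{v^2}\, .
\ee

Equation (\ref{lower}) shows that $V$ is of order $h^2\Lambda^4$ or larger when $v\lesssim\Lambda$. For $v\gg\Lambda$,
\be\label{V}
V(S)=\frac{2\gamma^2\Lambda^6}{|S|^2}\Big[1+O(\varepsilon)+O(\Lambda^3/v^3)\Big].
\ee
The flat space energy has infimum zero, approached as $|S|\to\infty$. The Minkowski normalisation of~\cite{TUZ} thus holds with no subtraction.

The exponent in (\ref{V}) is fixed by a jump in the anomaly. At the scale $v$ the group breaks to $SU(2)$ with four doublets, and the one-loop beta function coefficient drops from 6 to 4. Matching the couplings gives a low energy scale $\Lambda_L^4=\Lambda^6/v^2$. The low energy theory is the $SU(2)$ model of~\cite{IYIT}, whose vacuum energy $2h^2\Lambda_L^4$ agrees with (\ref{V}). An inverse square arises because the two coefficients are in the ratio $3:2$.

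\subsection{The anomalous $T_{\mu\nu}$ in de Sitter space}

On the sphere the conformal coupling adds $2H^2|S|^2$ to the potential, and this stops the runaway. All other curvature terms and the loops of light fields are estimated in the appendix. Near the minimum they are of relative order $\varepsilon$ at most. Gradients of $S$ increase the action, so we must minimise
\be\label{US}
U(S)=\frac{2\gamma^2\Lambda^6}{|S|^2}+2H^2|S|^2
\ee
over constant fields. The result is
\be\label{min}
|S|^2=\frac{\gamma\Lambda^3}{H},\qquad U=4\gamma\Lambda^3H .
\ee

At this point $\Lambda^2/v^2=\gamma H/h^2\Lambda\ll h^2$, so (\ref{V}) applies and its power correction is below $\varepsilon$. The minimum is the global one, because the region $v\lesssim\Lambda$ has $U\gtrsim h^2\Lambda^4\gg\Lambda^3H$. The action is of order $(\Lambda/H)^3$, so the minimum dominates the functional integral. Equation (\ref{rhoU}) now gives
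\be\label{result}
\rho=-p=3\gamma\Lambda^3H\,[1+O(\varepsilon)],\qquad \langle\Theta\rangle=12\gamma\Lambda^3H\,[1+O(\varepsilon)],
\ee
which is the announced result (\ref{main}).

To this accuracy $U$ depends on no scale other than $\Lambda$ and $H$, so (\ref{rhoU}) can also be written as $\langle\Theta\rangle=\Lambda\,\partial U/\partial\Lambda$. A derivative with respect to $\ln\Lambda$ inserts the gauge kinetic term multiplied by its beta function. The trace (\ref{result}) is therefore the expectation value of the anomaly operator, the analogue of the gluon condensate.

We can test the result against the sum rule. The canonically normalised radial field is $\chi=\sqrt2|S|$, with $V=4\gamma^2\Lambda^6/\chi^2$. For conformal coupling,
\be
\Theta=4V-\chi V'=6V ,
\ee
which reproduces (\ref{result}) at the minimum. From (\ref{US}), the fluctuation of $\chi$ has mass squared $8H^2$. If $D$ is its propagator on the sphere, its contribution to $G$ is
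\be\label{Gmodel}
G(\ell)=(6V')^2D(\ell)=288\,\gamma\Lambda^3H^3D(\ell).
\ee
In terms of the polar angle, $\ell^2=2(1-\cos\theta)/H^2$. The functions $1$ and $\cos\theta$ are eigenfunctions of $-\nabla^2$ with eigenvalues $0$ and $4H^2$. Hence
\be
\int dV\,\ell^2D=\frac2{H^2}\Big(\frac1{8H^2}-\frac1{12H^2}\Big)=\frac1{12H^4},\qquad \frac H8\int dV\,\ell^2G=3\gamma\Lambda^3 .
\ee
This is the slope of (\ref{result}), so the single mode saturates (\ref{sum}) at leading order.

Moreover, $\ell^2D$ is bounded and $H\le2/\ell$, so (\ref{Gmodel}) is at most a constant times $\Lambda^3/\ell^5$. The correlator responsible for the linear term has exactly the borderline exponent $p=5$ of (\ref{powers}).

\subsection{Different metrics}

Consider a spatially flat FRW background with constant $\nu=-\dot H/H^2$, where $0\le\nu\le3$. We keep the heavy fields in their vacuum and the Goldstone fields at rest. To leading order the homogeneous field obeys
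\be
\ddot\chi+3H\dot\chi+(2-\nu)H^2\chi=\frac{8\gamma^2\Lambda^6}{\chi^3},\qquad \rho=\tfrac12(\dot\chi+H\chi)^2+\frac{4\gamma^2\Lambda^6}{\chi^2}\, .
\ee
Following the usual treatment of scaling solutions~\cite{RP,Uzan}, put
\be
\chi=\Big(\frac{8\gamma^2\Lambda^6}{\omega^2H^2}\Big)^{1/4}y,\qquad \omega^2=\tfrac14(4-\nu)(2+\nu).
\ee
With primes now denoting $d/d\ln a$, the equation of motion becomes
\be
y''+3y'+\omega^2(y-y^{-3})=0 .
\ee
The function $y'^2+\omega^2(y^2+y^{-2})$ has derivative $-6y'^2$ and compact sublevel sets in $y>0$. Every solution therefore tends to the only equilibrium, $y=1$. On this attractor $\dot\chi=\nu H\chi/2$ and $\rho=\frac34(2+\nu)H^2\chi^2$, so that
\be\label{frw}
\rho=3\gamma\Lambda^3H\,\sqrt{\frac{4+2\nu}{4-\nu}},\qquad \frac p\rho=-1+\frac\nu3 .
\ee
The second equation follows from energy conservation. The coefficient of $\gamma\Lambda^3H$ is $6$ in the radiation era, $3\sqrt{14/5}$ in the matter era, and $3$ in de Sitter space.

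\subsection{Perspectives}

\noindent{\it\underline{Backreaction.}}
Let $M_{\rm Pl}$ be the reduced Planck mass. With (\ref{result}) as its source, the Friedmann equation $3M_{\rm Pl}^2H^2=\rho$ has the solution
\be
H=\gamma\Lambda^3/M_{\rm Pl}^2,\qquad \rho=3\gamma^2\Lambda^6/M_{\rm Pl}^2 .
\ee
This has the form of Zeldovich's estimate~\cite{Zel}. The observed density corresponds to $\gamma^{1/3}\Lambda\approx20$ MeV. For $h=10^{-2}$ one then has $\varepsilon\approx10^{-2}$.

\vspace{0.2cm}\noindent{\it\underline{Limitations.}}
The theory (\ref{W}) is not QCD, and we do not offer it as a realistic model of dark energy. On the solution above $|S|=M_{\rm Pl}$. Planck suppressed operators and supersymmetry breaking in other sectors, both absent from our calculation, would have to leave the mass of $S$ below $H$. The field $\chi$ also mediates a force of gravitational strength, which would have to be screened in the solar system.

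Strong long range correlations are not peculiar to this example. Whenever a linear term balances the Friedmann equation, (\ref{sum}) gives $\int dV\,\ell^2G=24M_{\rm Pl}^2$. A realistic version of (\ref{goal}) must accommodate a trace correlator of this size.

\section{Conclusions}

Our results are the following.

{\bf The auxiliary fields} -- A bounded remainder has mean energy density $6H^4\Delta b'$, with no assumption of staticity or spherical symmetry. More general solutions cannot supply the missing scale.

{\bf The condition for a linear term} -- Under assumptions (a)--(c), a linear term is positive, and it is present exactly when the second moment of the trace correlator grows like $1/H$. Uniform decay faster than $\ell^{-5}$ excludes it. This applies to QCD if its trace correlator clusters on large spheres as it does in flat space.

{\bf The scale of the vacuum energy} -- The conformal anomaly can generate $H\Lambda^3$. In the gauge theory (\ref{W}) the curvature fixes the position of a threshold, and the vacuum energy below that threshold leads to $\rho=3\gamma\Lambda^3H$ with controlled corrections. The same theory gives the linear law (\ref{frw}) in power law cosmologies.

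\section*{APPENDIX}

Here we estimate the terms omitted from (\ref{US}). We write $L=\ln(\Lambda/H)$ and $x=\gamma H/h^2\Lambda$, so that $x\ll h^2$ by (\ref{range}).

\vspace{0.2cm}\noindent{\it\underline{The spectrum.}}
At the minimum (\ref{min}),
\be
v=\Lambda x^{-1/2},\qquad \Lambda_L=\Lambda x^{1/4},\qquad H=h^2\Lambda x/\gamma .
\ee
The breaking of $Sp(4)$ to $SU(2)$ takes place at weak gauge coupling $g$. Seven vector multiplets acquire masses of order $gv$, and absorb seven of the eight components of $Q_5$ and $Q_6$. The eighth pairs with $Y^{56}$ at a mass of order $hv$. The eight $SU(2)$ singlet components of $Q_1,\dots,Q_4$ pair with $Y^{i5}$ and $Y^{i6}$ at the same mass.

This leaves $S$ and the $SU(2)$ model with four doublets and six singlets. That model has resonances at $\Lambda_L$, meson and singlet states at $h\Lambda_L$, and a pseudo-modulus of mass of order $h^2\Lambda_L$~\cite{CLP}. Since $H/h^2\Lambda_L=x^{3/4}/\gamma\ll1$, all these states are heavy compared with $H$, and their effects admit a local expansion in the curvature. The light fields are the multiplet of $S$, five further Goldstone bosons, and the goldstino.

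\vspace{0.2cm}\noindent{\it\underline{Wave function factors.}}
In the leading logarithmic approximation the quark wave function factor is $Z_Q\propto\alpha^{-2C/\beta_0}$, where $\alpha=g^2/4\pi$, $C$ is the quadratic Casimir and $\beta_0$ is the one-loop coefficient. Above the threshold $C=5/4$ and $\beta_0=6$, so $2C/\beta_0=5/12$. Below it $C=3/4$ and $\beta_0=4$, so $2C/\beta_0=3/8$.

Because $5/12>3/8$, the factor $Z_Q$ is bounded below by a constant down to the scale $\Lambda_L$. It is at most of order $L^{5/12}$. The running Yukawa coupling $h/Z_Q$ is therefore $O(h)$ throughout, and
\be
Z_Y=1+O(h^2L),\qquad Z_S=1+O(\lambda^2L).
\ee
Large gauge logarithms do not multiply (\ref{V}). Under a rescaling $Q\to\zeta Q$ the parameters change as $h\to\zeta^2h$ and $\Lambda^6\to\zeta^{-6}\Lambda^6$, which leaves $\gamma^2\Lambda^6$ invariant.

The position of the pseudo-modulus affects the energy only through the corrections in (ii). We therefore do not need to know whether its local minimum at $Y=0$ is the global one.

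\vspace{0.2cm}\noindent{\it\underline{Curvature terms.}}
The conformal coupling of $Y$ is non-negative and vanishes at $Y=0$. That of the quarks contributes $4Z_QH^2v^2$. Heavy loops contribute $H^2$ times a squared mass, with at most one logarithm. The total is $O(H^2v^2L)$, which equals $O(\varepsilon H^2|S|^2)$ because $v^2=h^2|S|^2/\gamma^2$. The kinetic term of $S$ is corrected at the same relative order.

Higher curvature terms are further suppressed by $H^2$ over a heavy mass squared. In the region $v\lesssim\Lambda$ the induced terms are $O(H^2\Lambda^2L)$, which is negligible beside $V\gtrsim h^2\Lambda^4$.

\vspace{0.2cm}\noindent{\it\underline{Light loops.}}
The determinants of the light fields, and the integrals over the compact Goldstone zero modes, contribute $O(L)$ to $\Gamma$. Their relative effect on $U$ is $O(H^3L/\Lambda^3)$. Their interactions are suppressed by powers of $H/|S|$, $H/\Lambda_L$ and $H^4/V$.

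All these corrections depend on $H$ through powers and running couplings, so the derivative $H\,d/dH$ in (\ref{rhoU}) does not increase their order. In the range (\ref{range}) each is at most of relative order $\varepsilon$, as stated in (\ref{result}).

\begin{thebibliography}{99}
\bibitem{SS} I.~L.~Shapiro and J.~Sol\`a, arXiv:0808.0315.
\bibitem{Bj} J.~D.~Bjorken, hep-th/0111196.
\bibitem{Sch} R.~Sch\"utzhold, Phys.\ Rev.\ Lett.\ {\bf 89}, 081302 (2002).
\bibitem{KV} F.~R.~Klinkhamer and G.~E.~Volovik, Phys.\ Rev.\ D {\bf 79}, 063527 (2009).
\bibitem{TUZ} E.~C.~Thomas, F.~R.~Urban and A.~R.~Zhitnitsky, arXiv:0904.3779.
\bibitem{MV} E.~Mottola and R.~Vaulin, gr-qc/0604051.
\bibitem{AMM} P.~R.~Anderson, C.~Molina-Par\'is and E.~Mottola, arXiv:0907.0823.
\bibitem{UZ} F.~R.~Urban and A.~R.~Zhitnitsky, arXiv:0906.2162; arXiv:0909.2684.
\bibitem{Ohta} N.~Ohta, arXiv:1010.1339.
\bibitem{Zh} A.~R.~Zhitnitsky, arXiv:1505.05151.
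\bibitem{VWZ} L.~Van Waerbeke and A.~Zhitnitsky, arXiv:2506.14182.
\bibitem{Lee} D.~H.~Lee, C.~van de Bruck, E.~Di Valentino, L.~Van Waerbeke and A.~Zhitnitsky, arXiv:2606.20036.
\bibitem{SB} A.~Sheykhi and A.~Bagheri, arXiv:1104.5271.
\bibitem{RP} B.~Ratra and P.~J.~E.~Peebles, Phys.\ Rev.\ D {\bf 37}, 3406 (1988).
\bibitem{Uzan} J.-P.~Uzan, Phys.\ Rev.\ D {\bf 59}, 123510 (1999).
\bibitem{Bin} P.~Bin\'etruy, hep-ph/9810553.
\bibitem{MPR} A.~Masiero, M.~Pietroni and F.~Rosati, hep-ph/9905346.
\bibitem{IYIT} K.-I.~Izawa and T.~Yanagida, hep-th/9602180; K.~Intriligator and S.~Thomas, hep-th/9603158.
\bibitem{AZ} S.~L.~Adler, Rev.\ Mod.\ Phys.\ {\bf 54}, 729 (1982); A.~Zee, Phys.\ Rev.\ D {\bf 23}, 858 (1981).
\bibitem{OS} H.~Osborn and G.~M.~Shore, Nucl.\ Phys.\ B {\bf 571}, 287 (2000).
\bibitem{BCS} O.~Ben-Ami, D.~Carmi and M.~Smolkin, arXiv:1504.00913.
\bibitem{BDF} S.~Bachmann, W.~De Roeck and M.~Fraas, arXiv:1705.02838.
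\bibitem{Sei} N.~Seiberg, hep-th/9402044.
\bibitem{IP} K.~Intriligator and P.~Pouliot, Phys.\ Lett.\ B {\bf 353}, 471 (1995).
\bibitem{AHM} N.~Arkani-Hamed and H.~Murayama, hep-th/9705189.
\bibitem{CLP} Z.~Chacko, M.~A.~Luty and E.~Pont\'on, hep-th/9810253.
\bibitem{Zel} Ya.~B.~Zeldovich, JETP Lett.\ {\bf 6}, 316 (1967).
\end{thebibliography}

\end{document}
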